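\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\cC{\mathcal{C}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}\def\cL{\mathcal{L}}\def\cT{\mathcal{T}}\def\event{\mathcal{E}}
\def\sP{\mathsf{P}}\def\sH{\mathsf{H}}\def\sD{\mathsf{D}}\def\sB{\mathsf{B}}\def\sQ{\mathsf{Q}}
\def\ba{\mathbf{a}}\def\bb{\mathbf{b}}\def\be{\mathbf{e}}\def\bg{\mathbf{g}}\def\bh{\mathbf{h}}
\def\bp{\mathbf{p}}\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}\def\bw{\mathbf{w}}
\def\x{\mathbf{x}}\def\y{\mathbf{y}}\def\z{\mathbf{z}}
\def\A{\mathbf{A}}\def\B{\mathbf{B}}\def\G{\mathbf{G}}\def\I{\mathbf{I}}\def\M{\mathbf{M}}
\def\N{\mathbf{N}}\def\bP{\mathbf{P}}\def\U{\mathbf{U}}\def\V{\mathbf{V}}\def\W{\mathbf{W}}
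\def\X{\mathbf{X}}\def\Y{\mathbf{Y}}\def\bZ{\mathbf{Z}}
\def\btheta{\boldsymbol{\theta}}\def\bxi{\boldsymbol{\xi}}\def\beps{\boldsymbol{\varepsilon}}
\def\bDelta{\boldsymbol{\Delta}}\def\brho{\boldsymbol{\rho}}\def\bSigma{\boldsymbol{\Sigma}}
\def\bphi{\boldsymbol{\phi}}
\def\eps{\varepsilon}\def\d{\mathrm{d}}\def\op{\mathrm{op}}\def\HS{\mathrm{HS}}
\def\TV{\mathrm{TV}}\def\PL{\mathrm{PL}}\def\lin{\mathrm{lin}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\diag}{Diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Quantitative dynamical mean-field theory for adaptive Langevin diffusions:
Optimal rates and quenched propagation-of-chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

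\begin{document}
\maketitle

\begin{abstract}
Fan, Ko, Loureiro, Lu and Shen proved that a class of adaptive Langevin diffusions,
arising in empirical Bayes regression with $d$ covariates, converges to a limit given by
dynamical mean-field theory. Their theorem has no rate, and they left open what becomes of
propagation-of-chaos when one conditions on the data. We settle both points, under their
conditions on the design and the drift. Empirical averages of path functionals, the adaptive
parameter, and the individual entries of the linear response matrices obey the mean-field
approximation with the optimal error $d^{-1/2}$. Conditionally on the data, the joint law of
any $J$ sample paths is close to an explicit product measure, in which each particle feels its
own frozen Gaussian field. The expected squared Hellinger distance is $O(J^2/d)$, and whenever
the disorder is present no product measure does better. Quenched propagation-of-chaos in total
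variation therefore holds exactly when $J=o(\sqrt d)$. The proofs use a cavity argument
carried out directly in continuous time.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Consider $d$ particles $\btheta=(\theta_1,\ldots,\theta_d)$ and a parameter
$\widehat\alpha\in\R^K$ that move according to
\begin{equation}\label{eq:dyn}
\d\btheta^t=\Big[{-}\beta\X^\top(\X\btheta^t-\y)+\big(s(\theta_j^t,\widehat\alpha^t)\big)_{j=1}^d\Big]\d t
+\sqrt2\,\d\bb^t,\qquad
\frac{\d}{\d t}\widehat\alpha^t=\cG\Big(\widehat\alpha^t,\frac1d\sum_{j=1}^d\delta_{\theta_j^t}\Big).
\end{equation}
The matrix $\X\in\R^{n\times d}$ is random, $\y=\X\btheta^*+\beps$, and $n$ is proportional to
$d$. When $s$ is the score of a parametric prior and $\cG$ is the gradient of its average
log-density in the parameter, (\ref{eq:dyn}) samples the posterior of a linear model while
fitting the prior \cite{FGSW,FKLLS2}. The main theorem of Fan, Ko, Loureiro, Lu and Shen
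\cite{FKLLS} states that, on a fixed time interval, $\widehat\alpha^t$ and the empirical law of
the paths converge to the solution of a system of dynamical mean-field theory (DMFT) equations.
We ask how large the error is, and how many particles can be regarded as independent once the
data are fixed. The second question is the relevant one for sampling, where a single data set is
observed. Its qualitative form is left open in \cite[after Corollary 2.7]{FKLLS}.

Without disorder ($\beta=0$), the system is of McKean--Vlasov type and rates are well
understood. Coupling gives errors of order $d^{-1/2}$ \cite{Sznitman}. For regular
interactions, the relative entropy of $J$ particles with respect to the product limit is
$O(J^2/d^2)$ \cite{Lacker,ArneseLacker}, so any $o(d)$ particles decouple.

With disorder, the DMFT equations originate in spin glass physics \cite{SZ,MPV}. They were
first proved by large deviations \cite{BAG95,BAG97,Guionnet}, and extended to non-Gaussian
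asymmetric couplings in \cite{DLZ}. For Gaussian couplings, \cite{BAG95,Guionnet} also used
replicas to obtain qualitative results on the quenched law of a fixed number of spins. For
regression models, \cite{CCM} discretized time and reduced the dynamics to approximate message
passing. This is the route taken in \cite{FKLLS}, and \cite{FMWW} also proceeds by
discretization for orthogonally invariant couplings. For discrete-time iterations there are now
non-asymptotic bounds \cite{Han,Reeves,CCPV} and a rigorous cavity derivation of the limit
\cite{DGPZ}. The discretization error in \cite{FKLLS} is the square root of the step size, so
reaching accuracy $d^{-1/2}$ by that route would require control of order $d$ iterations.

The closest quantitative work in continuous time is that of Arnese and Hu \cite{ArneseHu}. They
study fully asymmetric couplings, for which the limit has no response term, with an even
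potential and a symmetric initial law, for which the quenched limit is deterministic. Assuming a
$T_2$ inequality for the disorder, they prove concentration for each Lipschitz observable. They
also bound the expected $W_1$ distance between the quenched law of $J$ spins at a fixed time and
its limit, by $d^{-1/2}$ for $J=1$, by $d^{-1/2}\log d$ for $J=2$, and by $Jd^{-1/J}$ for
$J\ge3$. They expect the last bound to be suboptimal. Their model is not a case of
(\ref{eq:dyn}), whose couplings are symmetric.

Our results are as follows. In this summary the coordinates of the signal, noise and initial
condition are i.i.d.; Section \ref{sec:results} also treats deterministic inputs.
\begin{enumerate}
\item The parameter $\widehat\alpha^t$ and the empirical average of any pseudo-Lipschitz
functional of the paths $\theta_j$ differ from their DMFT limits by $O(d^{-1/2})$ in $L^2$
(Theorem \ref{thm:rate}). This gives the optimal rate in \cite[Theorem 2.5]{FKLLS}.
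\item Let $\mu_S$ be the law of the paths indexed by a set $S$ of size $J\geq 2$, given
$(\X,\btheta^*,\btheta^0,\beps)$. We construct explicit single-particle laws $\sP_j$ such that,
for $\beta\ne0$,
\[c\min(1,J^2/d)\le\E\,\sH^2\Big(\mu_S,\bigotimes_{j\in S}\sP_j\Big)\le C\min(1,J^2/d),\]
where $\sH$ is the Hellinger distance on path space. The lower bound holds for every product
measure, and for every admissible design and drift (Theorems \ref{thm:quenched} and
\ref{thm:lower}).
\item Each entry of the two response matrices is within $O(d^{-1/2})$ of its DMFT prediction,
even before averaging over the Brownian motion (Theorem \ref{thm:response}). This refines the
convergence of traces in \cite[Theorem 2.8]{FKLLS} and removes its H\"older hypothesis.
\end{enumerate}

From \cite{FKLLS} we use only the existence of the DMFT solution. Our starting point is the
cavity expansion of \cite{MPV}, of which discrete-time versions appear in
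\cite[Section 5]{FKLLS} and \cite{Han,DGPZ}. We remove up to $\sqrt d$ columns at once and control
the remainder by an $\ell_4$ estimate. To compare the resulting Gaussian fields we use the
Brownian noise, which makes the law of a path Lipschitz in the covariance of its field. This
avoids the square root that is lost by coupling two Gaussian processes, and lets us close a
linear Gronwall inequality for the errors. Three further tools are borrowed: fluctuation
averaging from random matrix theory \cite{EKYY}, Stein kernels from Malliavin calculus and their
use in information inequalities \cite{NP,LNP}, and the replica description of a quenched law by a
frozen Gaussian field \cite{BAG95,Guionnet}. As in \cite{FKLLS}, the time horizon is fixed, and
we make no claim about long times.

\subsection*{Notational conventions}
We fix $T>0$. Constants $C,c>0$ may depend on $T,K,\beta$, the inputs of the DMFT system, the
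constants in the assumptions, and fixed integers $p,q,m$. They do not depend on $n$, $d$, $S$, or
times in $[0,T]$. All statements are for $d$ larger than such a constant.

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix,
$\|\cdot\|_4$ for the $\ell_4$ norm, $\|\cdot\|_{2\to4}$ for the $\ell_2\to\ell_4$ operator norm,
$\|\cdot\|_\infty$ for the uniform norm of a path, and $\|\cdot\|_{L^p}$ for moments. The law of
$Z$ is $\sP(Z)$, and $\widehat\sP(\btheta)=d^{-1}\sum_j\delta_{\theta_j}$. We set
$(\cI u)^t=\int_0^tu^s\,\d s$. On a normed space, $\PL_q$ is the class of $f$ with $|f(0)|\le1$
and $|f(x)-f(x')|\le(1+\|x\|+\|x'\|)^q\|x-x'\|$. On a Euclidean space, $\cC_q$ is the class of
$C^3$ functions whose derivatives of orders $0$ to $3$ are bounded by $(1+\|x\|)^q$.

The Hellinger distance is defined by $\sH^2(\mu,\nu)=\int(\sqrt{\d\mu}-\sqrt{\d\nu})^2\le 2$. It
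is a metric, it decreases under measurable maps, and $\sH^2/2\le\TV\le\sH$. Its square is jointly
convex, subadditive over products, and at most the relative entropy. By Cauchy--Schwarz,
\begin{equation}\label{eq:hell}
\Big(\int f\,\d(\mu-\nu)\Big)^2\le2\,\sH^2(\mu,\nu)\int f^2\,\d(\mu+\nu).
\end{equation}

\section{Model and main results}\label{sec:results}

\subsection{Model and dynamics}

The following three assumptions on (\ref{eq:dyn}) are in force throughout.

\begin{assumption}[Model and initial conditions]\label{a:model}\phantom{}
\begin{enumerate}[(a)]
\item $c\le n/d\le C$, and $\widehat\alpha^0$ is deterministic with $\|\widehat\alpha^0\|\le C$.
\item The entries of $\X$ are independent, with mean $0$, variance $1/d$, and sub-gaussian norm
at most $C/\sqrt d$.
\item $\X$, $\bb$, the pairs $(\theta_j^*,\theta_j^0)$ and the variables $\eps_i$ are mutually
independent. For every $p\ge1$,
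$d^{-1}\sum_j\E(|\theta_j^*|+|\theta_j^0|)^p+n^{-1}\sum_i\E|\eps_i|^p\le C_p$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Drift function]\label{a:drift}
The function $s:\R\times\R^K\to\R$ is $C^2$, with bounded first and second derivatives.
\end{assumption}

\begin{assumption}[Gradient map]\label{a:grad}
The map $\cG:\R^K\times\mathcal P_2(\R)\to\R^K$ is Lipschitz, where $\mathcal P_2(\R)$ carries
the metric $W_2$. For every dimension $d$, each component
$G(\btheta,\alpha)=\cG_k(\alpha,\widehat\sP(\btheta))$ is $C^2$, and
\[\|\nabla_\alpha G\|+\sqrt d\,\|\nabla_{\btheta}G\|+\|\nabla_\alpha^2G\|
+\sqrt d\,\|\nabla_{\btheta}\nabla_\alpha G\|+d\,\|\nabla_{\btheta}^2G\|\le C.\]
\end{assumption}

Assumptions \ref{a:model}(b), \ref{a:drift} and \ref{a:grad} are those of \cite{FKLLS}. The inputs
of the DMFT system are a number $\delta>0$, a vector $\alpha^0$, and laws $\sP(\theta^*,\theta^0)$
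and $\sP(\eps)$ with finite exponential moments near $0$. Our bounds are stated in terms of
\begin{equation}\label{eq:iota}
\iota=\frac1{\sqrt d}+\Big|\frac nd-\delta\Big|+\|\widehat\alpha^0-\alpha^0\|
+W_2\Big(\frac1d\sum_j\sP(\theta_j^*,\theta_j^0),\sP(\theta^*,\theta^0)\Big)
+W_2\Big(\frac1n\sum_i\sP(\eps_i),\sP(\eps)\Big).
\end{equation}
We say that we are in the \emph{i.i.d.\ setting} if each $(\theta_j^*,\theta_j^0)$ and each $\eps_i$
has the corresponding input law, and $|n/d-\delta|+\|\widehat\alpha^0-\alpha^0\|\le Cd^{-1/2}$.
Then $\iota\le Cd^{-1/2}$. Deterministic vectors $\btheta^*,\btheta^0,\beps$ are also allowed. In
particular, under \cite[Assumption 2.1]{FKLLS} with $\widehat\alpha^0$ deterministic, we may
condition on these vectors. Almost surely Assumption \ref{a:model} then holds and $\iota\to0$.

Bounds on individual coordinates depend on the size of their inputs. For a set $S$ of columns,
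$\kappa_S$ denotes a quantity of the form
\[\kappa_S=\frac C{|S|}\sum_{j\in S}\E(1+|\theta_j^*|+|\theta_j^0|)^p,\]
where $C$ and $p$ may change from line to line. For a set of rows, we replace
$|\theta_j^*|+|\theta_j^0|$ by $|\eps_i|$. By Jensen's inequality, a product of such quantities is
bounded by another one. We abbreviate $\kappa_j=\kappa_{\{j\}}$. The average of $\kappa_j$ over
all columns, or over all rows, is at most $C$. In the i.i.d.\ setting, $\kappa_S\le C$ for all $S$.

We call $(\X,\btheta^*,\btheta^0,\beps)$ the \emph{data}, and write $\langle\cdot\rangle$ for the
expectation given the data. We set $\bv^t=\btheta^t-\btheta^*$ and
$\bxi^t=\X\btheta^t-\y=\X\bv^t-\beps$.

\subsection{The DMFT system and its overlap kernel}

The DMFT system of \cite{FKLLS} can be written as
\begin{align}
\d\theta^t&=\Big[{-}\delta\beta(\theta^t-\theta^*)+s(\theta^t,\alpha^t)
+\int_0^tR_\eta(t,s)(\theta^s-\theta^*)\d s+u^t\Big]\d t+\sqrt2\,\d b^t,\label{eq:theta}\\
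\partial_t\varrho_\theta(t,s)&=\big(\partial_\theta s(\theta^t,\alpha^t)-\delta\beta\big)\varrho_\theta(t,s)
+\int_s^tR_\eta(t,r)\varrho_\theta(r,s)\d r,\qquad\varrho_\theta(s,s)=1,\label{eq:varrho}\\
\xi^t&=-\beta\int_0^tR_\theta(t,s)\xi^s\d s+w^*-w^t-\eps,\label{eq:xi}\\
R_\eta(t,s)&=\delta\beta^2R_\theta(t,s)-\beta\int_s^tR_\theta(t,r)R_\eta(r,s)\d r,\label{eq:Reta}
\end{align}
together with
\[C_\theta(t,s)=\E[\theta^t\theta^s],\quad C_\eta(t,s)=\delta\beta^2\E[\xi^t\xi^s],\quad
R_\theta(t,s)=\E\varrho_\theta(t,s),\quad\frac{\d}{\d t}\alpha^t=\cG(\alpha^t,\sP(\theta^t)).\]
Here $u$ and $w$ are centered Gaussian processes with covariances $C_\eta$ and $C_\theta$, the
latter indexed by $\{*\}\cup[0,T]$. The objects $(\theta^*,\theta^0),\eps,u,w,b$ are independent.
By \cite[Theorem 2.4]{FKLLS}, this system has a solution on $[0,T]$ for which $\alpha$ and the
four kernels are continuous, and it is unique in the class specified there. We fix this solution,
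and set $\eta^*=-w^*$ and $\eta^t=\xi^t+\eta^*+\eps$.

Write the solution of (\ref{eq:theta}) as $\theta=\Theta(\theta^*,\theta^0,\cI u+\sqrt2b)$. By
Gronwall's lemma, $\Theta$ is a non-anticipating Lipschitz map from $\R^2\times C([0,T])$ to
$C([0,T])$. Equation (\ref{eq:varrho}) defines $\varrho_\theta(t,s)$ for any continuous path
$\theta$, as a bounded Lipschitz function of $\theta|_{[0,t]}$. Finally, let $L$ be the inverse of
the Volterra operator $\xi\mapsto\xi+\beta\int_0^\cdot R_\theta(\cdot,s)\xi^s\d s$, so that
$\xi=L(w^*-w-\eps)$. It is the identity plus a Volterra operator with a continuous kernel.

To describe conditional laws we need one more kernel. Let $Q$ be a continuous symmetric kernel
with $0\preceq Q\preceq C_\eta$ in the positive-semidefinite order. Take independent centered
Gaussian processes $\bar u$ with covariance $Q$ and $\tilde u_1,\tilde u_2$ with covariance
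$C_\eta-Q$, and independent Brownian motions $b_1,b_2$. Define two replicas by
\begin{equation}\label{eq:replica}
\theta_a=\Theta\big(\theta^*,\theta^0,\cI(\bar u+\tilde u_a)+\sqrt2b_a\big),\qquad
\xi_a=L(w^*-w_a-\eps),\qquad a=1,2,
\end{equation}
where $(w^*,w_1,w_2)$ is centered Gaussian, independent of $\eps$, with the same second moments
as $(\theta^*,\theta_1,\theta_2)$.

\begin{proposition}\label{prop:Q}
Exactly one such kernel $Q$ satisfies $Q(t,s)=\delta\beta^2\E[\xi_1^t\xi_2^s]$. We denote it by
$Q_\eta$.
\end{proposition}

\subsection{Rate of the dynamical mean-field approximation}

\begin{theorem}\label{thm:rate}
Fix integers $q\geq 0$ and $m\ge1$.
\begin{enumerate}[(a)]
\item $\big\|\sup_{t\le T}\|\widehat\alpha^t-\alpha^t\|\big\|_{L^2}\le C\iota$.
\item For every $f\in\PL_q$ on $\R\times C([0,T])$,
\[\Big\|\frac1d\sum_{j=1}^df(\theta_j^*,\{\theta_j^t\}_{t\le T})-\E f(\theta^*,\{\theta^t\}_{t\le T})\Big\|_{L^2}\le C\iota.\]
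\item Let $\eta_i^t=(\X\btheta^t)_i$ and $\eta_i^*=(\X\btheta^*)_i$. For every $f\in\cC_q$ on
$\R^{m+2}$ and $t_1,\ldots,t_m\in[0,T]$,
\[\Big\|\frac1n\sum_{i=1}^nf(\eta_i^*,\eps_i,\eta_i^{t_1},\ldots,\eta_i^{t_m})
-\E f(\eta^*,\eps,\eta^{t_1},\ldots,\eta^{t_m})\Big\|_{L^2}\le C\iota.\]
\end{enumerate}
\end{theorem}

The rate $d^{-1/2}$ cannot be improved: in the i.i.d.\ setting it is attained by functions of
$\theta^*$ or $\eps$ alone, and in (a) it is attained when $\beta=0$, $s=0$ and $\cG$ is the mean.
It is also necessary to use test functions. Already for Brownian motion, no measure with $d$ atoms
is within $W_2$ distance $o((\log d)^{-1/2})$ of the law of the path \cite{DFMS}.

\subsection{Quenched propagation-of-chaos}

For $S\subset\{1,\ldots,d\}$, let $\mu_S$ be the conditional law of $\{\btheta_S^t\}_{t\le T}$
given the data. Define
\begin{equation}\label{eq:uhat}
\widehat\bu^t=-\beta\X^\top\bxi^t+\delta\beta\bv^t-\int_0^tR_\eta(t,s)\bv^s\d s,\qquad
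\bar u_j^t=\langle\widehat u_j^t\rangle.
\end{equation}
The path $\bar u_j$ is a function of the data, which we call the \emph{frozen field} of particle
$j$. Holding the data fixed, let $\sP_j$ be the law of
\[\Theta\big(\theta_j^*,\theta_j^0,\cI(\bar u_j+\tilde u)+\sqrt2b\big),\]
where $\tilde u$ is centered Gaussian with covariance $C_\eta-Q_\eta$ and independent of the
Brownian motion $b$.

\begin{theorem}\label{thm:quenched}
Let $S$ be any deterministic set of $J$ columns.
\begin{enumerate}[(a)]
\item We have
\[\E\,\sH^2\Big(\mu_S,\bigotimes_{j\in S}\sP_j\Big)\le\kappa_S\Big(\frac{J^2}d+J\iota^2\Big).\]
In the i.i.d.\ setting, the right side is at most $CJ^2/d$.
\item Suppose $J\le m$ for a fixed $m$, and let $(g_j)_{j\in S}$ be independent centered Gaussian
processes with covariance $Q_\eta$. For $f\in\cC_0$ on $\R^{Jm}$ and $t_1,\ldots,t_m\in[0,T]$,
\[\E\Big|\E\big[f\big((\bar u_j^{t_l})_{j,l}\big)\,\big|\,\btheta^*,\btheta^0\big]
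-\E f\big((g_j^{t_l})_{j,l}\big)\Big|\le\kappa_S\,\iota.\]
\end{enumerate}
\end{theorem}

Since $Q_\eta(0,0)=\delta\beta^2(\E(\theta^0-\theta^*)^2+\E\eps^2)$, the frozen field is in general
nonzero, and the conditional law of a particle keeps a dependence on $\X$ in the limit. The next
result shows that part (a) is sharp for every model with disorder.

\begin{theorem}\label{thm:lower}
In the i.i.d.\ setting with $\beta\ne0$, there is $c>0$ such that the following holds. For every
set $S$ of size $2\le J\le d$, and every product measure $\nu=\bigotimes_{j\in S}\nu_j$ depending
measurably on the data,
\[\E\,\sH^2(\mu_S,\nu)\ge c\min(1,J^2/d).\]
\end{theorem}

Thus $\mu_S$ can be approximated by a product measure, with vanishing expected total variation
error, if and only if $J=o(\sqrt d)$. The same proof strengthens the unconditional statement
\cite[Corollary 2.7]{FKLLS} from weak convergence to total variation. We do not claim that the
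dependence on $J$ is sharp in this case.

\begin{corollary}\label{cor:annealed}
In the i.i.d.\ setting,
$\TV\big(\sP(\btheta_S^*,\{\btheta_S^t\}_{t\le T}),\sP(\theta^*,\{\theta^t\}_{t\le T})^{\otimes J}\big)\le CJ/\sqrt d$.
\end{corollary}

\subsection{Entrywise convergence of the linear response}

Let $\U(t,s)\in\R^{d\times d}$ be the Jacobian of $\btheta^t$ with respect to $\btheta^s$, holding
$\widehat\alpha^s$ and the Brownian increments fixed. If $\epsilon h(t)\ba$ is added to the drift of
$\btheta^t$, then the derivative of $\btheta^t$ at $\epsilon=0$ is $\int_0^t\U(t,s)\ba\,h(s)\d s$.
The difference quotients are bounded given the data. Hence the response matrices of \cite{FKLLS}
are $\mathbf R_\theta=\langle\U\rangle$ and $\mathbf R_\eta=\delta\beta^2\langle\X\U\X^\top\rangle$.

\begin{theorem}\label{thm:response}
For $0\le s\le t\le T$, all columns $j,k$, and all rows $i,i'$,
\begin{gather*}
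\big\|\U(t,s)_{jk}-\mathbf 1_{j=k}\,\varrho_{\theta_j}(t,s)\big\|_{L^2}\le\kappa_{\{j,k\}}\iota,\qquad
\big\|\delta\beta^2(\X\U(t,s)\X^\top)_{ii'}-\mathbf 1_{i=i'}R_\eta(t,s)\big\|_{L^2}\le\kappa_{\{i,i'\}}\iota,\\
\big\|d^{-1}\Tr\mathbf R_\theta(t,s)-R_\theta(t,s)\big\|_{L^2}
+\big\|n^{-1}\Tr\mathbf R_\eta(t,s)-R_\eta(t,s)\big\|_{L^2}\le C\iota.
\end{gather*}
\end{theorem}

Section \ref{sec:cavity} contains the cavity estimates. Section \ref{sec:smooth} gives the
comparison lemmas and proves Proposition \ref{prop:Q}. Theorems \ref{thm:rate} and
\ref{thm:response} are proved in Section \ref{sec:rate}, and the remaining results in Section
\ref{sec:quenched}.

\section{Dynamical cavity estimates}\label{sec:cavity}

\subsection{The joint drift}

Put $\z=(\btheta,\sqrt d\,\alpha)\in\R^{d+K}$ and
$F(\z)=\big((s(\theta_j,\alpha))_{j\le d},\sqrt d\,\cG(\alpha,\widehat\sP(\btheta))\big)$. When
working in $\R^{d+K}$, we pad $\X$ with $K$ zero columns and $\bb$ with $K$ zero coordinates. Then
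(\ref{eq:dyn}) reads
\[\d\z^t=[-\beta\X^\top\bxi^t+F(\z^t)]\d t+\sqrt2\,\d\bb^t.\]
The \emph{propagator} of a matrix function $\A^t$ is the solution of
$\partial_t\V(t,s)=\A^t\V(t,s)$ with $\V(s,s)=\I$. From now on
$\A^t=-\beta\X^\top\X+\d F(\z^t)$, so that $\U$ is the upper-left $d\times d$ block of $\V$.

\begin{lemma}\label{lem:F}
We have $\|F(\z)\|\le C(\sqrt d+\|\z\|)$ and $\|\d F(\z)\|\le C$. The matrix
$\B=\d F(\z+\bh)-\d F(\z)$ satisfies, for every $\bw$,
\begin{equation}\label{eq:F2}
\|\B\|_F\le C\|\bh\|,\qquad\|\B\bw\|+\|\B^\top\bw\|\le C\|\bh\|_4\|\bw\|_4.
\end{equation}
Moreover, for $j\le d<k$,
\begin{equation}\label{eq:F3}
|\partial_jF_k(\z)|\le Cd^{-1/2}\big(1+|\theta_j|+\|\btheta\|/\sqrt d\big).
\end{equation}
\end{lemma}
\begin{proof}
The first two bounds are immediate from Assumptions \ref{a:drift} and \ref{a:grad}. Let
$\tilde h_j=|h_j|+\|\bh\|/\sqrt d$. Since $\|\bh\|\le Cd^{1/4}\|\bh\|_4$, we have
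$\|\tilde\bh\|\le C\|\bh\|$ and $\|\tilde\bh\|_4\le C\|\bh\|_4$. The assumptions give
\begin{equation}\label{eq:hess}
|\d^2F_j[\bh,\bw]|\le C\tilde h_j\tilde w_j\quad(j\le d),\qquad
|\d^2F_k[\bh,\bw]|\le Cd^{-1/2}\|\bh\|\|\bw\|\quad(k>d).
\end{equation}
Therefore
$|\bw'^\top\B\bw|\le C\sum_j|w'_j|\tilde h_j\tilde w_j+Cd^{-1/2}\|\bw'\|\|\bh\|\|\bw\|$. In
particular row $j$ of $\B$ has norm at most $C\tilde h_j$, which gives the Frobenius bound.
H\"older's inequality with exponents $(2,4,4)$ and $(4,4,2)$ gives the rest of (\ref{eq:F2}).

For $k>d$, the function $F_k$ is symmetric in $\btheta$. So $\partial_lF_k$ equals $\partial_jF_k$
evaluated with $\theta_j$ and $\theta_l$ exchanged, and (\ref{eq:hess}) gives
$|\partial_jF_k-\partial_lF_k|\le Cd^{-1/2}|\theta_j-\theta_l|$. Averaging over $l\le d$ and using
$d^{-1}\sum_l|\partial_lF_k|\le Cd^{-1/2}$ proves (\ref{eq:F3}).
\end{proof}

\subsection{The cavity dynamics}

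The \emph{block} of column $j$ consists of the column $\x_j$ of $\X$, the pair
$(\theta_j^*,\theta_j^0)$, and the path $b_j$. The block of row $i$ consists of that row of $\X$
and $\eps_i$. We will later run up to four copies of the dynamics with the same data. The block of
column $j$ then contains the $j$th coordinate of each Brownian motion, and the estimates below
apply to each copy.

Fix a set $S$ of $J\le\sqrt d$ columns, or of $J\le\sqrt d$ rows. Let $\cF^\circ$ be generated by
the entries of the data and the Brownian coordinates outside the blocks of $S$, and let
$\E^\circ=\E[\,\cdot\mid\cF^\circ]$. Let $\Y$ and $\beps^\circ$ be $\X$ and $\beps$ with all
entries in these blocks set to zero. We treat both cases together using the following notation.
\begin{itemize}
\item (\textbf{Columns}) $\Pi$ is the projection of $\R^{d+K}$ that sets the coordinates in $S$
to zero, $\W\in\R^{n\times J}$ holds the removed columns, $\M=\Y^\top$, and $\bh^t=\bv_S^t$.
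\item (\textbf{Rows}) $\Pi=\I$, the matrix $\W\in\R^{d\times J}$ holds the transposed removed
rows, $\M$ is the inclusion of $\R^d$ in $\R^{d+K}$, and $\bh^t=\bxi_S^t$.
\end{itemize}
The cavity process $\z^\circ=(\btheta^\circ,\sqrt d\,\alpha^\circ)$ starts from $\Pi\z^0$ and solves
\[\d\z^{\circ,t}=[-\beta\Y^\top\bxi^{\circ,t}+\Pi F(\z^{\circ,t})]\d t+\sqrt2\,\Pi\,\d\bb^t,\qquad
\bxi^{\circ,t}=\Y(\btheta^{\circ,t}-\btheta^*)-\beps^\circ.\]
Let $\V^\circ$ be the propagator of $\A^{\circ,t}=-\beta\Y^\top\Y+\Pi\,\d F(\z^{\circ,t})\Pi$, and
$\U^\circ$ its upper-left block. The processes $\z^\circ,\bxi^\circ,\V^\circ$ are
$\cF^\circ$-measurable, hence independent of $\W$.

For a large constant $C_0$, let $\event$ be the event that $\|\X\|\le C_0$ and
$\|\btheta^*\|+\|\btheta^0\|+\|\beps\|+\sup_t\|\bb^t\|\le C_0\sqrt d$ in each copy. Let
$\event^\circ\supset\event$ be the same event with the removed variables set to zero, so that
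$\event^\circ\in\cF^\circ$. By Gronwall's lemma, on $\event^\circ$,
\[\|\z^{\circ,t}\|+\|\bxi^{\circ,t}\|\le C\sqrt d,\qquad\|\V^\circ(t,s)\|\le C.\]
For an $\cF^\circ$-measurable $\chi\ge0$, we write $Z\prec\chi$, or $Z=O_\prec(\chi)$, if for every
$p\ge1$
\[(\E^\circ\|Z\|^p)^{1/p}\le\kappa_S\,\chi\quad\text{on }\event^\circ,\]
uniformly in any time arguments. By the H\"older and Minkowski inequalities, such bounds can be
multiplied, added, and integrated in time.

We have $\P[\|\X\|>C+x]\le2e^{-cdx^2}$ \cite[Theorem 4.4.5]{Vershynin}. Together with the
Marcinkiewicz--Zygmund and Markov inequalities, this gives $\P[\event^c]\le C_pd^{-p}$ for every
$p$. By Gronwall's lemma, each variable estimated below is at most $e^{C\|\X\|^2}$ times a
polynomial in $d$ and the norms defining $\event$, or is a conditional expectation of such a
variable. So $\event^c$ contributes $O(d^{-10})$ to its $L^p$ norm. In particular, $Z\prec\chi$
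implies $\|Z\|_{L^p}\le\kappa_S\|\chi\|_{L^p}+O(d^{-10})$. We omit these contributions from now on.

\begin{lemma}\label{lem:W}
Let $\ba$ be an $\cF^\circ$-measurable vector, and let $\N$ be an $\cF^\circ$-measurable matrix with
at most $Cd$ rows and $\|\N\|\le C$ on $\event^\circ$. Whenever the dimensions match,
\[e^{C\|\W\|^2}\prec1,\quad\W^\top\ba\prec\sqrt{J/d}\,\|\ba\|,\quad
\W^\top\N\W-\tfrac1d(\Tr\N)\I\prec\sqrt{J/d},\quad\|\N\W\|_{2\to4}\prec d^{-1/4}.\]
\end{lemma}
\begin{proof}
The first two are standard sub-gaussian bounds. For unit vectors $a,a'\in\R^J$, apply the
Hanson--Wright inequality \cite[Theorem 6.2.1]{Vershynin} to the entries of $\W$ and the matrix
$(aa'^\top)\otimes\N$. It shows that $a^\top\W^\top\N\W a'$ deviates from its mean
$a^\top a'\Tr\N/d$ by more than $x$ with probability at most $2e^{-cd\min(x,x^2)}$. A union bound
over two $1/4$-nets of size $9^J$ gives the third claim.

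For the last claim, let $\N$ have $N$ rows. Bilinear forms of $\N\W$ in unit vectors have
sub-gaussian norm at most $C/\sqrt d$. Take a union bound over nets, over $k\le N$, and over all
sets of $k$ rows. With probability at least $1-Ce^{-x}$, every submatrix of $k$ rows of $\N\W$ has
squared norm at most $C(J+x+k\log(eN/k))/d$. For a unit vector $a$, the $k$th largest squared
entry of $\N\W a$ is at most $1/k$ times this bound. Hence
\[\|\N\W\|_{2\to4}^4\le\frac C{d^2}\sum_{k=1}^N\Big(\frac{J+x}k+\log\frac{eN}k\Big)^2
\le\frac{C(J^2+x^2+d)}{d^2}.\]
The claim follows because $J^2\le d$.
\end{proof}

For copies $a,a'\in\{1,2\}$ driven by independent Brownian motions, define the empirical kernels
\[\widehat C_\theta^{aa'}(t,s)=\frac{\btheta_a^{t\top}\btheta_{a'}^s}d,\quad
\widehat C_\eta^{aa'}(t,s)=\frac{\beta^2\bxi_a^{t\top}\bxi_{a'}^s}d,\quad
\widehat R_\theta(t,s)=\frac{\Tr\U(t,s)}d,\quad
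\widehat R_\eta(t,s)=\frac{\beta^2\Tr\X\U(t,s)\X^\top}d.\]
The first kernel also accepts the index $*$, and the last two are defined for each copy. Let
$C_\eta^{\circ,aa'},R_\theta^\circ,R_\eta^\circ$ be their cavity versions, and define
$C_\theta^{\circ,aa'}$ likewise in the row case.

\begin{lemma}\label{lem:apriori}
We have $\sup_t\|\z^t-\z^{\circ,t}\|\prec\sqrt J$, $\bh^t\prec\sqrt J$, and
$\bxi^t-\bxi^{\circ,t}\prec\sqrt J$. The parameter $\widehat\alpha^t$ and each empirical kernel
differ from their cavity versions by $O_\prec(\sqrt{J/d})$.
\end{lemma}
\begin{proof}
The drift of $\z$ has Lipschitz constant $C(1+\|\X\|^2)$, and $e^{C\|\X\|^2}\prec1$. Evaluate this
drift at $\z^\circ$ and subtract the cavity drift. For columns the result is
\[\beta\X^\top\W\btheta_S^*+(\I-\Pi)[-\beta\X^\top\bxi^\circ+F(\z^\circ)].\]
The second term has coordinates $-\beta\x_j^\top\bxi^\circ+s(0,\alpha^\circ)$ for $j\in S$. For
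rows the result is $-\beta\M\W(\W^\top(\btheta^\circ-\btheta^*)-\beps_S)$. Both are
$O_\prec(\sqrt J)$ by Lemma \ref{lem:W}. For columns, the initial conditions and noises also differ,
by $\btheta_S^0$ and $\sqrt2\,\bb_S$, and $\|\btheta_S^0\|+\sup_t\|\bb_S^t\|\prec\sqrt J$.
Gronwall's lemma gives the first claim.

Set $\bDelta=\Pi\z-\z^\circ$. The next two claims follow from the identities
\begin{equation}\label{eq:resid}
\bxi=\bxi^\circ+\Y\bDelta+\W\bh\quad\text{(columns)},\qquad
\bh=\W^\top(\btheta^\circ-\btheta^*)-\beps_S+\W^\top\M^\top\bDelta\quad\text{(rows)},
\end{equation}
and from $\bxi-\bxi^\circ=\Y\bDelta$ outside $S$ in the row case. These bounds imply the claims
for $\widehat\alpha$ and the correlation kernels.

Finally, $\A-\A^\circ$ is the sum of $\d F(\z)-\d F(\z^\circ)$ and a matrix of rank at most $4J$
and norm $O_\prec(1)$. So $\|\A-\A^\circ\|_F\prec\sqrt J$ by (\ref{eq:F2}). Since $\V\prec1$,
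Duhamel's formula gives $\|\V-\V^\circ\|_F\prec\sqrt J$. Also $\|\X-\Y\|_F\prec\sqrt J$. The claims
for the response kernels follow from $|\Tr\B|\le C\sqrt d\,\|\B\|_F$.
\end{proof}

Taking $J=1$ gives the first two bounds in
\begin{equation}\label{eq:moments}
\E\|\theta_j\|_\infty^p\le\kappa_j,\qquad\E|\xi_i^t|^p\le\kappa_i,\qquad
\Big\|\sum_i|\xi_i^{\circ,t}|^3\Big\|_{L^2}\le\kappa_S\,d.
\end{equation}
The third follows from $\sum_i|\xi_i^\circ|^3\le4\sum_i|\xi_i|^3+4\|\bxi-\bxi^\circ\|^3$ and
$J^{3/2}\le d$.

\subsection{Linearization}

The Brownian terms cancel in $\bDelta=\Pi\z-\z^\circ$. In both cases, $\bDelta^0=0$ and
\begin{equation}\label{eq:Delta}
\dot\bDelta=-\beta\Y^\top\Y\bDelta+\Pi[F(\z^\circ+\bDelta)-F(\z^\circ)]-\beta\M\W\bh+\bg,\qquad
\bg=\Pi[F(\z)-F(\Pi\z)].
\end{equation}
For rows $\bg=0$. For columns, only the last $K$ coordinates of $\bg$ are nonzero, and
(\ref{eq:F3}) gives
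\[\|\bg\|\le Cd^{-1/2}\sum_{j\in S}|\theta_j|\big(1+|\theta_j|+\|\btheta\|/\sqrt d\big)\prec J/\sqrt d.\]
Let $\widetilde\V$ be the propagator of $\widetilde\A^t=-\beta\Y^\top\Y+\Pi\,\d F(\Pi\z^t)\Pi$. Its
norm is at most $C$ on $\event^\circ$. Set
\[\mathsf m(t,s)=d^{-1}\Tr\M^\top\V^\circ(t,s)\M.\]
Then $\beta^2\mathsf m=R_\eta^\circ$ for columns, and $\mathsf m=R_\theta^\circ$ for rows.

\begin{lemma}\label{lem:lin}\phantom{}
\begin{enumerate}[(a)]
\item $\W^\top\M^\top\bDelta^t=-\beta\int_0^t\mathsf m(t,s)\bh^s\d s+O_\prec(J/\sqrt d)$.
\item $\|\dot\bDelta^t\|_4+\|\Y\dot\bDelta^t\|_4\prec\sqrt J\,d^{-1/4}$.
\item The matrices $(\widetilde\V-\V^\circ)\M\W$, $(\widetilde\V-\V^\circ)^\top\M\W$ and
$\W^\top\M^\top\widetilde\V\M\W-\mathsf m\,\I$, evaluated at $(t,s)$, are $O_\prec(\sqrt{J/d})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bDelta_\lin^t=-\beta\int_0^t\V^\circ(t,s)\M\W\bh^s\d s$, which lies in the range of $\Pi$.
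The process $\bh$ depends on $\W$, but the $\ell_2\to\ell_4$ bound of Lemma \ref{lem:W} is uniform
in the vector to which the matrix is applied. So $\|\bDelta_\lin^t\|_4\prec\sqrt Jd^{-1/4}$. Since
$\dot\bDelta_\lin=\A^\circ\bDelta_\lin-\beta\M\W\bh$, the same argument bounds
$\|\dot\bDelta_\lin\|_4$ and $\|\Y\dot\bDelta_\lin\|_4$ by the same quantity. By (\ref{eq:Delta}),
the remainder $\brho=\bDelta-\bDelta_\lin$ solves
\begin{align*}
\dot\brho={}&-\beta\Y^\top\Y\brho+\Pi[F(\z^\circ+\bDelta)-F(\z^\circ+\bDelta_\lin)]\\
&+\Pi[F(\z^\circ+\bDelta_\lin)-F(\z^\circ)-\d F(\z^\circ)\bDelta_\lin]+\bg.
\end{align*}
Lemma \ref{lem:F} gives $\|\dot\brho\|\le C\|\brho\|+C\|\bDelta_\lin\|_4^2+\|\bg\|$ on
$\event^\circ$. By Gronwall's lemma, $\brho$ and $\dot\brho$ are $O_\prec(J/\sqrt d)$. This proves
(b), because $J/\sqrt d\le\sqrt Jd^{-1/4}$. For (a), apply the quadratic form bound of Lemma
\ref{lem:W} with $\N=\M^\top\V^\circ(t,s)\M$, and use $\bh\prec\sqrt J$.

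For (c), let $\B^r=\widetilde\A^r-\A^{\circ,r}=\Pi[\d F(\z^{\circ,r}+\bDelta^r)-\d F(\z^{\circ,r})]\Pi$.
Duhamel's formula has the two forms
\[(\widetilde\V-\V^\circ)(t,s)=\int_s^t\widetilde\V(t,r)\B^r\V^\circ(r,s)\d r
=\int_s^t\V^\circ(t,r)\B^r\widetilde\V(r,s)\d r.\]
By the first form, (\ref{eq:F2}), and part (b),
\[\|(\widetilde\V-\V^\circ)(t,s)\M\W\|\le C\int_s^t\|\bDelta^r\|_4\,\|\V^\circ(r,s)\M\W\|_{2\to4}\,\d r\prec\sqrt{J/d}.\]
The second form gives the transposed bound in the same way. The last claim follows from the first
and Lemma \ref{lem:W}.
\end{proof}

\subsection{Effective equations for the removed coordinates}

Define the $\cF^\circ$-measurable errors
\[\chi_\eta(t)=\iota+\|\alpha^{\circ,t}-\alpha^t\|+\int_0^t|R_\eta^\circ-R_\eta|(t,s)\d s,\qquad
\chi_\theta(t)=\iota+\int_0^t|R_\theta^\circ-R_\theta|(t,s)\d s.\]

\begin{proposition}[Columns]\label{prop:col}
Let $\bu^t=-\beta\W^\top\bxi^{\circ,t}$ be the cavity field. With $\Theta$ applied coordinatewise,
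\begin{equation}\label{eq:effective}
\btheta_S=\Theta\big(\btheta_S^*,\btheta_S^0,\cI(\bu+\be)+\sqrt2\,\bb_S\big)
\end{equation}
for a continuous adapted process $\be$. Both $\be^t$ and $\widehat\bu_S^t-\bu^t$ are
$O_\prec(J/\sqrt d+\sqrt J\chi_\eta(t))$. If $J\le2$, then
\begin{equation}\label{eq:colresp}
\U(t,s)_{SS}-\diag\big(\varrho_{\theta_j}(t,s)\big)_{j\in S}\prec\int_0^t\chi_\eta(r)\d r.
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{eq:resid}), Lemma \ref{lem:lin}(a), and $\W^\top\W=(n/d)\I+O_\prec(\sqrt{J/d})$,
\[-\beta\W^\top\bxi^t=\bu^t-\beta\frac nd\bv_S^t+\int_0^tR_\eta^\circ(t,s)\bv_S^s\d s+O_\prec(J/\sqrt d).\]
Comparing with (\ref{eq:uhat}) bounds $\widehat\bu_S-\bu$. By the definition of $\widehat\bu$,
equation (\ref{eq:effective}) holds with
$\be=\widehat\bu_S-\bu+s(\btheta_S,\widehat\alpha)-s(\btheta_S,\alpha)$. The bound on $\be$ follows
from $\widehat\alpha-\alpha^\circ\prec\sqrt{J/d}$.

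Now let $J\le2$, and use the subscript $-$ for the range of $\Pi$. Then
\begin{equation}\label{eq:blocks}
\begin{aligned}
\A_{SS}&=-\beta\W^\top\W+\diag(\partial_\theta s(\theta_j,\widehat\alpha))_{j\in S},&
\A_{S-}&=-\beta\W^\top\M^\top+O_\prec(d^{-1/2}),\\
\A_{-S}&=-\beta\M\W+O_\prec(d^{-1/2}),&\A_{--}&=\widetilde\A+O_\prec(d^{-1/2}).
\end{aligned}
\end{equation}
The error in $\A_{S-}$ consists of the entries $d^{-1/2}\nabla_\alpha s$. The error in $\A_{-S}$ is
bounded by (\ref{eq:F3}). The error in $\A_{--}$ is supported on the last $K$ rows and is bounded
by (\ref{eq:hess}). Fix $s$, and put $\bP(t)=\V(t,s)_{SS}$ and $\bZ(t)=\V(t,s)_{-S}$. Since
$\V\prec1$ and $\bZ(s)=0$,
\[\bZ(t)=-\beta\int_s^t\widetilde\V(t,r)\M\W\bP(r)\d r+O_\prec(d^{-1/2}).\]
Insert this in $\dot\bP=\A_{SS}\bP+\A_{S-}\bZ$ and apply Lemma \ref{lem:lin}(c). We obtain
\[\dot\bP(t)=\diag\big(\partial_\theta s(\theta_j^t,\alpha^t)-\delta\beta\big)\bP(t)
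+\int_s^tR_\eta(t,r)\bP(r)\d r+O_\prec(\chi_\eta(t)),\qquad\bP(s)=\I.\]
This is (\ref{eq:varrho}) with a forcing term, and its coefficients are bounded by constants.
Gronwall's lemma gives (\ref{eq:colresp}).
\end{proof}

\begin{proposition}[Rows]\label{prop:row}
Let $J\le2$ and $\bP(t,s)=(\X\U(t,s)\X^\top)_{SS}$. Then
\begin{align}
\bxi_S^t+\beta\int_0^tR_\theta(t,s)\bxi_S^s\d s&=\W^\top(\btheta^{\circ,t}-\btheta^*)-\beps_S+O_\prec(\chi_\theta(t)),\label{eq:roweff}\\
\bP(t,s)+\beta\int_s^tR_\theta(t,r)\bP(r,s)\d r&=R_\theta(t,s)\I+O_\prec\big(\chi_\theta(t)+|R_\theta^\circ-R_\theta|(t,s)\big).\label{eq:rowresp}
\end{align}
\end{proposition}
\begin{proof}
The first equation follows from (\ref{eq:resid}) and Lemma \ref{lem:lin}(a). For the second, note
that $\A=\widetilde\A-\beta\M\W\W^\top\M^\top$ and $\bP=\W^\top\M^\top\V\M\W$. Let $\widetilde\bP$ be
the same expression with $\widetilde\V$ in place of $\V$. Duhamel's formula gives
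$\bP(t,s)=\widetilde\bP(t,s)-\beta\int_s^t\widetilde\bP(t,r)\bP(r,s)\d r$. Now use $\bP\prec1$ and
$\widetilde\bP=R_\theta^\circ\I+O_\prec(d^{-1/2})$ from Lemma \ref{lem:lin}(c).
\end{proof}

\section{Brownian smoothing and existence of the overlap kernel}\label{sec:smooth}

Let $\cH=L^2([0,t],\R^J)$ with inner product $(\cdot,\cdot)$, and let $b$ be a Brownian motion in
$\R^J$. For a random $u\in\cH$ independent of $b$, let $\cL(u)$ be the law of $\cI u+\sqrt2b$.
Suppose $\E\|u\|_\cH^2<\infty$. A random Hilbert--Schmidt operator $\tau$, defined on the same
probability space as $u$, is a \emph{Stein kernel} for $u$ if
\[\E\big[(a_0,u-\E u)\,\varphi\big]=\sum_{l=1}^N\E\big[(a_0,\tau a_l)\,\partial_l\varphi\big],\qquad
\varphi=\varphi\big((a_1,u),\ldots,(a_N,u)\big),\]
for all $a_0,\ldots,a_N\in\cH$ and all smooth $\varphi$ with bounded gradient. The covariance of a
Gaussian $u$ is a Stein kernel for it. Part (b) below is a Hellinger version of the smoothing
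estimate in \cite{LNP}. Neither bound has a constant depending on $J$.

\begin{lemma}\label{lem:smooth}\phantom{}
\begin{enumerate}[(a)]
\item Let $b$ be a Brownian motion for a filtration $(\cF_r)$, let $u$ be $\cF_0$-measurable, and
let $e$ be progressively measurable. Then
$\sH^2\big(\sP(\cI(u+e)+\sqrt2b),\cL(u)\big)\le\E\|e\|_\cH^2$.
\item Let $u$ have Stein kernel $\tau$, and let $g\in\cH$ be Gaussian with mean $\E u$ and
covariance $\Sigma$. Then $\sH^2(\cL(u),\cL(g))\le\E\|\tau-\Sigma\|_\HS^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we use that the relative entropy of the law of $b+\cI v$ with respect to Wiener measure is
at most $\frac12\E\|v\|_\cH^2$, for any progressively measurable $v$
\cite[Proposition 1]{Lehec}. Apply this conditionally on $\cF_0$ with $v=e/\sqrt2$, and use the
convexity of $\sH^2$.

For (b), we may assume $\E u=0$. By martingale convergence, it suffices to prove the bound for the
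increments over each dyadic partition of $[0,t]$. After normalization, these increments are an
orthogonal projection of $u$ plus a $\mathcal N(0,2\I)$ vector. Projection does not increase the
Hilbert--Schmidt norm, so we may assume that $\cH$ is finite-dimensional. Let $\gamma$ be the
density of $\mathcal N(0,2\I)$, take $g$ independent of $(u,\tau)$, and set
\[Z_\lambda=\sqrt\lambda\,u+\sqrt{1-\lambda}\,g,\qquad p_\lambda(y)=\E\gamma(y-Z_\lambda).\]
The Stein identities for $u$ and $g$ give
$\partial_\lambda p_\lambda(y)=\frac12\E\Tr[(\tau-\Sigma)\nabla^2\gamma(y-Z_\lambda)]$. For a fixed
matrix $B$ and a standard Gaussian vector $z$,
\[\int\frac{(\Tr B\nabla^2\gamma)^2}\gamma=\frac14\E\big(z^\top Bz-\Tr B\big)^2\le\frac12\|B\|_F^2.\]
By Cauchy--Schwarz, $\int(\partial_\lambda p_\lambda)^2/p_\lambda\le\frac18\E\|\tau-\Sigma\|_F^2$.
This integral equals $4\int(\partial_\lambda\sqrt{p_\lambda})^2$. Integrating
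$\partial_\lambda\sqrt{p_\lambda}$ over $\lambda\in[0,1]$ proves (b).
\end{proof}

\begin{lemma}\label{lem:clt}
Suppose that one of the following holds.
\begin{enumerate}[(i)]
\item $\cH=\R^m$ and $\Psi\in\cC_q$.
\item $\cH=L^2([0,t],\R^m)$ and $\Psi(u)=\E\varphi(\cI u+\sqrt2b)$, where $\varphi$ is measurable
and $|\varphi(y)|\le(1+\|y\|_\infty)^q$.
\end{enumerate}
Let $x_i$ be distinct entries of $\X$, let $a_i\in\cH$ be deterministic, and let $g\in\cH$ be
centered Gaussian with covariance $\Sigma$. If $q>0$, assume $d^{-1}\sum_i\|a_i\|^2+\Tr\Sigma\le C$.
Then
\[\Big|\E\Psi\Big(\sum_ix_ia_i\Big)-\E\Psi(g)\Big|\le
\frac C{d^{3/2}}\sum_i\|a_i\|^3+C\Big\|\frac1d\sum_ia_i\otimes a_i-\Sigma\Big\|_\HS.\]
\end{lemma}
\begin{proof}
In both cases $|\partial_\lambda^3\Psi(u+\lambda a)|\le C\|a\|^3(1+\|u+\lambda a\|)^q$. In case (ii)
this follows from the Cameron--Martin formula, which expresses the derivative as
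\[2^{-3/2}\|a\|^3\,\E\big[\varphi(\cI(u+\lambda a)+\sqrt2b)\,(\zeta^3-3\zeta)\big],\qquad
\zeta=\|a\|^{-1}\textstyle\int a^\top\d b.\]
Replace the $x_i$ one at a time by $\mathcal N(0,1/d)$ variables, as in Lindeberg's proof of the
central limit theorem. When $q>0$, the hybrid sums and the terms $x_ia_i$ have bounded moments, by
the Marcinkiewicz--Zygmund inequality. So the total cost is the first term of the bound. It remains
to compare two centered Gaussians. In case (i) we use Gaussian interpolation. In case (ii) we use
Lemma \ref{lem:smooth}(b) and (\ref{eq:hell}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
The admissible kernels form a nonempty closed subset of $C([0,T]^2)$. For an admissible $Q$, put
$\Gamma_Q(t,s)=\E[(\theta_1^t-\theta^*)(\theta_2^s-\theta^*)]$, and let
$\Gamma(t,s)=\E[(\theta^t-\theta^*)(\theta^s-\theta^*)]$. Then
\[(\cT Q)(t,s):=\delta\beta^2\E[\xi_1^t\xi_2^s]=\delta\beta^2(L\otimes L)(\Gamma_Q+\E\eps^2)(t,s),\qquad
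C_\eta=\delta\beta^2(L\otimes L)(\Gamma+\E\eps^2).\]
Each replica has the DMFT law, and the two are i.i.d.\ given $(\theta^*,\theta^0,\bar u)$. So
$\Gamma_Q$ is continuous, and $0\preceq\Gamma_Q\preceq\Gamma$ by Jensen's inequality. Hence $\cT Q$
is admissible.

For $r,s\le t$, the number $\Gamma_Q(r,s)$ is the integral of a function of quadratic growth
against $\cL((\bar u+\tilde u_1,\bar u+\tilde u_2))$ on $[0,t]$. The covariance of this pair has
diagonal blocks $C_\eta$ and off-diagonal blocks $Q$. By Lemma \ref{lem:smooth}(b) and
(\ref{eq:hell}),
\[\sup_{[0,t]^2}|\cT Q-\cT Q'|^2\le C\iint_{[0,t]^2}|Q-Q'|^2\le C\int_0^t\sup_{[0,r]^2}|Q-Q'|^2\,\d r.\]
Thus some iterate of $\cT$ is a contraction, and $\cT$ has a unique fixed point.
\end{proof}

\section{Rate of the dynamical mean-field approximation}\label{sec:rate}

We run two copies of (\ref{eq:dyn}) with the same data and independent Brownian motions, and
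compare them with (\ref{eq:replica}) for $Q=Q_\eta$. Let
$C_\theta^{aa'}(t,s)=\E[\theta_a^t\theta_{a'}^s]$ and
$C_\eta^{aa'}(t,s)=\delta\beta^2\E[\xi_a^t\xi_{a'}^s]$. By Proposition \ref{prop:Q}, the latter is
$C_\eta$ for $a=a'$ and $Q_\eta$ otherwise, so it is the covariance of the two fields in
(\ref{eq:replica}). Define
\begin{align*}
\sD_\theta(t)&=\sup\|\widehat C_\theta^{aa'}-C_\theta^{aa'}\|_{L^2}+\sup\|\widehat R_\theta-R_\theta\|_{L^2},\\
\sD_\eta(t)&=\sup\|\widehat C_\eta^{aa'}-C_\eta^{aa'}\|_{L^2}+\sup\|\widehat R_\eta-R_\eta\|_{L^2}
+\Big\|\sup_{s\le t}\|\widehat\alpha^s-\alpha^s\|\Big\|_{L^2}.
\end{align*}
The unlabeled suprema are over the copies and over all time arguments in $[0,t]$, including $*$
for $C_\theta$. These functions are finite and nondecreasing. Put
\[\sB(t)=\iota+\Big(\int_0^t\sD_\eta(s)^2\d s\Big)^{1/2}.\]
The argument has four steps.
\begin{itemize}
\item (\textbf{Step 1}) We record a variance inequality and a continuity property of $\cG$.
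\item (\textbf{Step 2}) We bound the error of averages over columns by $C\sB(t)$.
\item (\textbf{Step 3}) We bound the error of averages over rows by $C(\iota+\sD_\theta(t))$.
\item (\textbf{Step 4}) We combine these bounds by Gronwall's lemma.
\end{itemize}
By Lemma \ref{lem:apriori}, for $J\le2$ the cavity kernels obey the same $L^2$ bounds as the
empirical ones, up to an additional $\kappa_S\iota$. In particular,
\begin{equation}\label{eq:chi}
\|\chi_\eta(t)\|_{L^2}\le\kappa_S(\iota+\sD_\eta(t)),\qquad
\|\chi_\theta(t)\|_{L^2}\le\kappa_S(\iota+\sD_\theta(t)).
\end{equation}

\subsection{Step 1: Fluctuation averaging and continuity of the gradient map}

\begin{lemma}\label{lem:FA}
Let $\E_j$ denote integration over the $j$th member of a family of independent blocks, and let
$\sQ_j=1-\E_j$. For any $f_j\in L^2$,
\[\Big\|\sum_j\sQ_jf_j\Big\|_{L^2}^2\le\sum_{j,k}\|\sQ_jf_k\|_{L^2}^2.\]
Also, $\|\sQ_jf\|_{L^2}\le\|f-f^\circ\|_{L^2}$ for any $f^\circ$ that does not depend on block $j$.
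\end{lemma}
\begin{proof}
The $\sQ_j$ are commuting orthogonal projections, so
$\E[\sQ_jf_j\cdot\sQ_kf_k]=\E[\sQ_kf_j\cdot\sQ_jf_k]$. Sum over $j,k$ and apply Cauchy--Schwarz.
The second claim holds because $\sQ_jf^\circ=0$.
\end{proof}

Let $\psi_z(x)=(x-z)_+$ for $z\ge0$, and $\psi_z(x)=(z-x)_+$ for $z<0$.

\begin{lemma}\label{lem:G}
If $\mu,\nu\in\mathcal P_2(\R)$ have second moments at most $C$, then for all $\alpha$,
\[\|\cG(\alpha,\mu)-\cG(\alpha,\nu)\|\le C\Big|\int x\,\d(\mu-\nu)\Big|
+C\int_\R\Big|\int\psi_z\,\d(\mu-\nu)\Big|\d z.\]
\end{lemma}
\begin{proof}
Draw $N$ independent samples from $\mu$, and replace them one at a time by independent samples
from $\nu$. Given the other samples, a component of $\cG(\alpha,\cdot)$ at the empirical measure is
a function $g$ of the sample being replaced. Assumption \ref{a:grad} and (\ref{eq:F3}), used in
dimension $N$, give $|g''|\le C/N$ and $\E|g'(0)|\le C/N$. Since
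$g(x)=g(0)+g'(0)x+\int g''(z)\psi_z(x)\d z$, each replacement changes the expectation by at most
$1/N$ times the stated bound. Sum over the replacements and let $N\to\infty$, using that $\cG$ is
$W_2$-Lipschitz.
\end{proof}

\subsection{Step 2: Averages over columns}

\begin{lemma}\label{lem:colavg}
Let $f\in\PL_q$ on $\R\times C([0,t])^2$, and let $f_j=f(\theta_j^*,\theta_{1,j},\theta_{2,j})$. Then
\[\Big\|\frac1d\sum_jf_j-\E f(\theta^*,\theta_1,\theta_2)\Big\|_{L^2}\le C\sB(t).\]
\end{lemma}
\begin{proof}
\textbf{Fluctuations.} Remove column $j$, so that $\E^\circ=\E_j$. For $k\ne j$, let $f_k^\circ$ be
$f_k$ evaluated on the cavity paths, and let $D_k=\max_a\|\theta_{a,k}-\theta_{a,k}^\circ\|_\infty$.
By Lemma \ref{lem:lin}(b) and Minkowski's inequality,
\[\Big(\sum_{k\ne j}D_k^4\Big)^{1/4}\le\sum_a\int_0^T\|\dot\bDelta_a^r\|_4\,\d r\prec d^{-1/4}.\]
By Cauchy--Schwarz and (\ref{eq:moments}),
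\[\sum_{k\ne j}\E(f_k-f_k^\circ)^2\le
C\Big(\sum_{k\neq j}\E\big(1+|\theta_k^*|+\max_a\|\theta_{a,k}\|_\infty+D_k\big)^{4q}\Big)^{1/2}
\Big(\sum_{k\ne j}\E D_k^4\Big)^{1/2}\le\kappa_j.\]
Also $\E f_j^2\le\kappa_j$. Lemma \ref{lem:FA} now gives
$\|d^{-1}\sum_j(f_j-\E_jf_j)\|_{L^2}\le Cd^{-1/2}$.

\medskip\noindent\textbf{Conditional means.} Let $\tilde f_j$ be $f_j$ with $\be$ deleted from
(\ref{eq:effective}) in both copies. The paths with and without $\be$ have uniform norm
$O_\prec(1)$, and $\Theta$ is Lipschitz and non-anticipating. So
$f_j-\tilde f_j\prec\int_0^t\chi_\eta$, where $\chi_\eta$ is summed over the two copies. By
(\ref{eq:chi}), $\|f_j-\tilde f_j\|_{L^2}\le\kappa_j\sB(t)$.

Given $\cF^\circ$, the pair of cavity fields is $\sum_ix_{ij}a_i$, with
$a_i=-\beta(\xi_{1,i}^\circ,\xi_{2,i}^\circ)\in L^2([0,t],\R^2)$. It is independent of the other
variables in block $j$, and its covariance kernel is $(C_\eta^{\circ,aa'})_{a,a'}$. On
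$\event^\circ$, apply Lemma \ref{lem:clt}(ii) to
\[\varphi_j(y_1,y_2)=\E f\big(\theta_j^*,\Theta(\theta_j^*,\theta_j^0,y_1),\Theta(\theta_j^*,\theta_j^0,y_2)\big),\]
which is bounded by $\kappa_j(1+\|y\|_\infty)^{q+1}$. Let $\bar f(\theta^*,\theta^0)$ be the
expectation of $f$ under (\ref{eq:replica}) with $(\theta^*,\theta^0)$ held fixed. We get
\[|\E_j\tilde f_j-\E\bar f(\theta_j^*,\theta_j^0)|\le\frac{\kappa_j}{d^{3/2}}\sum_i\|a_i\|^3
+\kappa_j\Big(\sum_{a,a'}\iint_{[0,t]^2}|C_\eta^{\circ,aa'}-C_\eta^{aa'}|^2\Big)^{1/2}.\]
The first term has $L^2$ norm at most $\kappa_jd^{-1/2}$ by (\ref{eq:moments}). In the second, the
integrand at $(r,s)$ has expectation at most $\kappa_j(\iota+\sD_\eta(r\vee s))^2$. So this term
has $L^2$ norm at most $\kappa_j\sB(t)$.

Finally, $\bar f$ is a constant multiple of a function in $\PL_q$. By Cauchy--Schwarz under an
optimal coupling in (\ref{eq:iota}), $d^{-1}\sum_j\E\bar f(\theta_j^*,\theta_j^0)$ is within
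$C\iota$ of $\E f(\theta^*,\theta_1,\theta_2)$. Averaging the preceding bounds over $j$ completes
the proof.
\end{proof}

\subsection{Step 3: Averages over rows}

\begin{lemma}\label{lem:rowavg}
Let $f\in\cC_q$ on $\R^{2+2m}$, let $t_1,\ldots,t_m\le t$, and let
$f_i=f(\eta_i^*,\eps_i,(\xi_{a,i}^{t_l})_{a,l})$. Then
\[\Big\|\frac1n\sum_if_i-\E f\big(\eta^*,\eps,(\xi_a^{t_l})_{a,l}\big)\Big\|_{L^2}\le C(\iota+\sD_\theta(t)).\]
Moreover, for any set $S$ of at most two rows and $s\le t$,
\begin{equation}\label{eq:rowentry}
\Big\|\,\big\|\delta\beta^2(\X\U(t,s)\X^\top)_{SS}-R_\eta(t,s)\I\big\|\,\Big\|_{L^2}\le\kappa_S(\iota+\sD_\theta(t)).
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Fluctuations.} Remove row $i$. For $k\ne i$, the variables $\eta_k^*$ and $\eps_k$ do not
depend on block $i$, and $\xi_k-\xi_k^\circ=(\Y\bDelta)_k$. Lemma \ref{lem:lin}(b) gives
$\|\Y\bDelta^{t_l}\|_4\prec d^{-1/4}$. The variables $\eta_k^*$ have bounded moments. The first
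part of the proof of Lemma \ref{lem:colavg} therefore applies, and gives
$\|n^{-1}\sum_i(f_i-\E_if_i)\|_{L^2}\le Cd^{-1/2}$.

\medskip\noindent\textbf{Conditional means.} Apply $L$ to (\ref{eq:roweff}). For $r\le t$,
\[\xi_{a,i}^r=\sum_kx_{ik}\big(L(\theta_{a,k}^\circ-\theta_k^*)\big)^r-\eps_i(L1)^r
+O_\prec\Big(\chi_\theta(r)+\int_0^r\chi_\theta\Big).\]
By (\ref{eq:chi}), dropping the last term changes $f_i$ by at most
$\kappa_i(\iota+\sD_\theta(t))$ in $L^2$. After this change, and after integrating over $\eps_i$,
we are left with $\kappa_i$ times a function in $\cC_q$ of the vector $\sum_kx_{ik}a_k$, where
\[a_k=\Big(\theta_k^*,\;\big((L(\theta_{a,k}^\circ-\theta_k^*))^{t_l}\big)_{a,l}\Big)\in\R^{1+2m}.\]
The covariance $d^{-1}\sum_ka_ka_k^\top$ is obtained from the kernels $C_\theta^{\circ,aa'}$ on
$(\{*\}\cup[0,t])^2$ by point evaluations and by integration against bounded deterministic
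functions. The same operations, applied to $C_\theta^{aa'}$, give the covariance of
$g=(-w^*,((L(w^*-w_a))^{t_l})_{a,l})$. So the two covariances differ by at most
$\kappa_i(\iota+\sD_\theta(t))$ in $L^2$. Lemma \ref{lem:apriori} and (\ref{eq:moments}) give
$\|\sum_k\|a_k\|^3\|_{L^2}\le\kappa_id$.

By Lemma \ref{lem:clt}(i), $\E_if_i$ is within $\kappa_i(\iota+\sD_\theta(t))$ in $L^2$ of the DMFT
expectation of $f$ with $\eps_i$ in place of $\eps$. Averaging over $i$ and using (\ref{eq:iota})
as before proves the first claim.

\medskip\noindent\textbf{Response.} Multiply (\ref{eq:rowresp}) by $\delta\beta^2$ and subtract
(\ref{eq:Reta}). The difference $\delta\beta^2\bP-R_\eta\I$ solves a Volterra equation with the
bounded kernel $\beta R_\theta$. By (\ref{eq:chi}), its forcing term has $L^2$ norm at most
$\kappa_S(\iota+\sD_\theta(t))$ at all times up to $t$. Gronwall's lemma gives (\ref{eq:rowentry}).
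\end{proof}

\subsection{Step 4: Completing the proof}

\begin{proof}[Proof of Theorems \ref{thm:rate} and \ref{thm:response}]
Apply Lemma \ref{lem:colavg} to constant multiples of the functions $\theta_a^r\theta_{a'}^s$ and
$\varrho_{\theta_a}(r,s)$, with time arguments at most $t$. Together with the average of
(\ref{eq:colresp}) over single columns, this gives
\begin{equation}\label{eq:Dtheta}
\sD_\theta(t)\le C\sB(t).
\end{equation}
Apply Lemma \ref{lem:rowavg} to the products $\xi_a^r\xi_{a'}^s$, and average (\ref{eq:rowentry})
over single rows. Since $|n/d-\delta|\le\iota$, the first two terms of $\sD_\eta(t)$ are at most
$C(\iota+\sD_\theta(t))\le C\sB(t)$.

For the third term, note that $\psi_z(x)=\psi_z(x')=0$ unless $|z|\le\max(|x|,|x'|)$. Hence
$(1+z^2)\psi_z\in\PL_2$. On $\event$, the measure $\widehat\sP(\btheta^s)$ has bounded second
moment. Lemmas \ref{lem:G} and \ref{lem:colavg} therefore give
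\[\big\|\cG(\alpha^s,\widehat\sP(\btheta^s))-\cG(\alpha^s,\sP(\theta^s))\big\|_{L^2}
\le C\sB(s)\Big(1+\int_\R\frac{\d z}{1+z^2}\Big)\le C\sB(s).\]
As $\cG$ is Lipschitz in $\alpha$, Gronwall's lemma bounds the third term by $C\sB(t)$.

We have shown that $\sD_\eta(t)^2\le C\iota^2+C\int_0^t\sD_\eta(s)^2\d s$. By Gronwall's lemma and
(\ref{eq:Dtheta}),
\begin{equation}\label{eq:closed}
\sD_\eta(T)+\sD_\theta(T)+\sB(T)\le C\iota.
\end{equation}
This contains Theorem \ref{thm:rate}(a). Parts (b) and (c) follow from Lemmas \ref{lem:colavg} and
\ref{lem:rowavg}, since $\eta_i^t=\xi_i^t+\eta_i^*+\eps_i$. The entrywise bounds of Theorem
\ref{thm:response} follow from (\ref{eq:colresp}), (\ref{eq:chi}) and (\ref{eq:rowentry}). The
bounds on the traces follow from (\ref{eq:closed}) and Jensen's inequality.
\end{proof}

\section{Quenched propagation-of-chaos}\label{sec:quenched}

We use three standard facts about the Malliavin derivative $D_s$ with respect to $\bb$; see
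\cite[Chapter 1]{Nualart}. Let $\Phi$ have a square-integrable derivative, and let
$\langle\cdot\rangle_s$ denote expectation given the data and the Brownian path up to time $s$. The
Clark--Ocone formula states that
$\Phi-\langle\Phi\rangle=\int_0^T\langle D_s\Phi\rangle_s^\top\d\bb^s$. It implies the covariance
identity and the Poincar\'e inequality
\begin{equation}\label{eq:CO}
\langle\Phi\Phi'\rangle-\langle\Phi\rangle\langle\Phi'\rangle=\int_0^T\big\langle\langle D_s\Phi\rangle_s^\top D_s\Phi'\big\rangle\d s,\qquad
\langle\Phi^2\rangle-\langle\Phi\rangle^2\le\int_0^T\langle\|D_s\Phi\|^2\rangle\d s.
\end{equation}
In particular, if shifting $\bb$ by $\cI\ba$ changes $\Phi$ by at most
$\ell\,(\int\|\ba^s\|^2\d s)^{1/2}$ for every $\ba$, then $\Phi$ has conditional variance at most
$\ell^2$. Our equations have additive noise and a $C^1$ Lipschitz drift, so
$D_s\btheta^t=\sqrt2\,\U(t,s)\mathbf 1_{s\le t}$.

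\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:quenched}]
Since $\sH^2\le2$, we may assume $J\le\sqrt d$. Remove the columns in $S$, and put
$\iota_J=\iota+\sqrt{J/d}$. By (\ref{eq:closed}) and Lemma \ref{lem:apriori},
\begin{equation}\label{eq:cavrate}
\|\chi_\eta(t)\|_{L^2}+\|C_\eta^{\circ,aa'}(t,s)-C_\eta^{aa'}(t,s)\|_{L^2}\le\kappa_S\iota_J.
\end{equation}
Proposition \ref{prop:col} and Jensen's inequality then give
\begin{equation}\label{eq:erate}
\E\|\be^t\|^2+\E\|\bar\bu_S^t-\langle\bu^t\rangle\|^2\le\kappa_SJ\iota_J^2.
\end{equation}

\noindent\textbf{A Stein kernel for the cavity field.} Given the data, $\bu$ is a function of the
Brownian coordinates outside $S$. Put
\[\G(t,s)=D_s\bxi^{\circ,t}=\sqrt2\,\Y\U^\circ(t,s)\mathbf 1_{s\le t},\qquad
\N(t,t')=\beta^2\int_0^T\langle\G(t,s)\rangle_s\,\G(t',s)^\top\d s.\]
Then $D_s\bu^t=-\beta\W^\top\G(t,s)$. By (\ref{eq:CO}) and the chain rule, the operator on
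$L^2([0,T],\R^J)$ with kernel
\[\tau(t,t')=\W^\top\N(t,t')\W\]
is a Stein kernel for $\bu$ under $\langle\cdot\rangle$. The matrix $\N(t,t')$ is
$\cF^\circ$-measurable, and its norm is at most $C$ whenever $\|\Y\|\le C_0$. Let
$\mathsf n(t,t')=d^{-1}\Tr\N(t,t')$. By Lemma \ref{lem:W},
\begin{equation}\label{eq:tau1}
\|\tau(t,t')-\mathsf n(t,t')\I\|_F\le\sqrt J\,\|\tau(t,t')-\mathsf n(t,t')\I\|\prec J/\sqrt d.
\end{equation}
Applying the covariance identity to each coordinate of $\bxi^\circ$ gives
\begin{equation}\label{eq:tau2}
\langle\mathsf n(t,t')\rangle=\frac{\beta^2}d\Big(\langle\bxi^{\circ,t\top}\bxi^{\circ,t'}\rangle
-\langle\bxi^{\circ,t}\rangle^\top\langle\bxi^{\circ,t'}\rangle\Big)
=\big\langle C_\eta^{\circ,11}(t,t')-C_\eta^{\circ,12}(t,t')\big\rangle.
\end{equation}
To bound the fluctuations of $\mathsf n$, suppose $\|\Y\|\le C_0$, and shift $\bb$ by $\cI\ba$ with
$\int\|\ba^s\|^2\d s=\ell^2$. By Gronwall's lemma, $\z^\circ$ moves by at most $C\ell$. By
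(\ref{eq:F2}) and Duhamel's formula, $\G(t,s)$ moves by at most $C\ell$ in Frobenius norm. The same
holds for $\langle\G(t,s)\rangle_s$, whose change is an average of changes of $\G(t,s)$ under the
shift by $\cI(\ba\mathbf 1_{[0,s]})$. So $\mathsf n$ moves by at most $C\ell/\sqrt d$, and its
conditional variance is at most $C/d$. Combining this with (\ref{eq:cavrate}), (\ref{eq:tau1}) and
(\ref{eq:tau2}),
\begin{equation}\label{eq:tau3}
\E\|\tau-(C_\eta-Q_\eta)\I\|_\HS^2\le\kappa_S\big(J^2/d+J\iota_J^2\big)\le\kappa_SJ\iota_J^2.
\end{equation}

\noindent\textbf{Proof of (a).} Let $\tilde\bu$ consist of $J$ independent copies of $\tilde u$.
Given the data, consider the four laws
\[\sP\big(\cI(\bu+\be)+\sqrt2\,\bb_S\big),\qquad\cL(\bu),\qquad\cL(\langle\bu\rangle+\tilde\bu),\qquad
\cL(\bar\bu_S+\tilde\bu).\]
The map $\Theta(\btheta_S^*,\btheta_S^0,\cdot)$ sends the first to $\mu_S$ and the last to
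$\bigotimes_{j\in S}\sP_j$. To compare the first two, apply Lemma \ref{lem:smooth}(a), with $\cF_0$
generated by the entire Brownian paths outside $S$. To compare the middle two, apply Lemma
\ref{lem:smooth}(b). To compare the last two, apply Lemma \ref{lem:smooth}(a) with the drift
$\bar\bu_S-\langle\bu\rangle$, which is deterministic given the data. By (\ref{eq:erate}) and
(\ref{eq:tau3}), each squared distance has expectation at most
$\kappa_SJ\iota_J^2\le\kappa_S(J^2/d+J\iota^2)$. The triangle inequality proves (a).

\medskip\noindent\textbf{Proof of (b).} Now $\iota_J\le C\iota$. By (\ref{eq:erate}), we may
replace $\bar\bu_S$ by $\langle\bu\rangle=-\beta\W^\top\langle\bxi^\circ\rangle$. The matrix $\W$ is
independent of $(\langle\bxi^\circ\rangle,\btheta^*,\btheta^0)$. Given these, the coordinates of
$\langle\bu\rangle$ are independent and centered, with covariance kernel
$\langle C_\eta^{\circ,12}\rangle$. The claim follows from Lemma \ref{lem:clt}(i) with $q=0$,
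together with (\ref{eq:moments}), (\ref{eq:cavrate}) and Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:annealed}]
Again assume $J\le\sqrt d$. By the first comparison above, deleting $\be$ from
(\ref{eq:effective}) costs at most $CJ/\sqrt d$ in total variation. The pair $(\bu,\bb_S)$ is
independent of $(\btheta_S^*,\btheta_S^0)$, so it remains to compare the unconditional law
$\cL(\bu)$ with $\cL(u)^{\otimes J}$. Given $\cF^\circ$, the $J$ coordinates of $\bu$ are
independent. By Lemma \ref{lem:clt}(ii) with $q=0$, replacing them by Gaussian processes with the
same covariance $C_\eta^{\circ,11}$ costs at most $CJd^{-3/2}\sum_i(\int_0^T|\xi_i^{\circ,t}|^2\d t)^{3/2}$.
By Lemma \ref{lem:smooth}(b), changing this covariance to $C_\eta$ costs at most
$\sqrt J\,\|C_\eta^{\circ,11}-C_\eta\|_\HS$. Both costs have expectation at most $CJ/\sqrt d$, by
(\ref{eq:moments}) and (\ref{eq:cavrate}).
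\end{proof}

\subsection{The lower bound}

We work in the i.i.d.\ setting, so $\kappa_S\le C$. For a time $t\le\min(T,1)$ and two copies of
the dynamics with independent Brownian motions, put
\[\phi_j=\sin(\theta_{1,j}^t-\theta_{2,j}^t),\qquad\Sigma_{jk}=\langle\phi_j\phi_k\rangle\quad(j\ne k).\]
Exchanging the copies shows that $\langle\phi_j\rangle=0$. We first show that these covariances
detect the off-diagonal entries of $\X^\top\X$.

\begin{lemma}\label{lem:cov}
For $j\ne k$, we have $\|\Sigma_{jk}+4\beta t^2\x_j^\top\x_k\|_{L^4}\le Ct^3d^{-1/2}+Cd^{-10}$,
with $C$ independent of $t$.
\end{lemma}
\begin{proof}
Let $c_j=\cos(\theta_{1,j}^t-\theta_{2,j}^t)$. For $s\le t$, let primes denote two further copies,
whose Brownian motions agree with the original two up to time $s$ and continue independently.
By (\ref{eq:CO}),
\begin{equation}\label{eq:Sigma}
\Sigma_{jk}=2\sum_{a=1}^2\int_0^t\Big\langle c_jc_k'\,\big(\U_a(t,s)\U_a'(t,s)^\top\big)_{jk}\Big\rangle\d s.
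\end{equation}
Remove the columns $S=\{j,k\}$, and drop the index $a$. By Lemmas \ref{lem:W} and
\ref{lem:apriori}, the drift of $\theta_j$ is $O_\prec(1)$. So $\theta_j^t-\theta_j^0\prec\sqrt t$,
and $c_jc_k'=1+O_\prec(t)$. We claim that
\begin{equation}\label{eq:UU}
\big(\U(t,s)\U'(t,s)^\top\big)_{jk}=-2\beta(t-s)\,\x_j^\top\x_k+O_\prec(t^2d^{-1/2}).
\end{equation}
Since $\x_j^\top\x_k\prec d^{-1/2}$, the lemma follows on inserting this in (\ref{eq:Sigma}).

To prove (\ref{eq:UU}), let $\bp(r)=\V(t,r)^\top\be_j$ for $r\le t$, where $\be_j$ here denotes the
$j$th basis vector. It solves the backward equation $-\dot\bp=\A^\top\bp$ with $\bp(t)=\be_j$. Hence
$\bp\prec1$, $p_j=1+O_\prec(t)$, and $\bp_-\prec t$. By (\ref{eq:blocks}) and Lemma
\ref{lem:lin}(c),
\begin{equation}\label{eq:pminus}
\bp_-(r)=-\beta\int_r^t\V^\circ(r',r)^\top\M\big(\x_jp_j(r')+\x_kp_k(r')\big)\d r'+O_\prec(td^{-1/2}).
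\end{equation}
Again by (\ref{eq:blocks}),
\[-\dot p_k=\A_{kk}\,p_k-\beta\,\x_j^\top\x_k\,p_j-\beta\,\x_k^\top\M^\top\bp_-+O_\prec(td^{-1/2}).\]
Lemma \ref{lem:W} gives $\x_k^\top\N\x_j\prec d^{-1/2}$ for every $\cF^\circ$-measurable $\N$ of
bounded norm. Substituting (\ref{eq:pminus}), we obtain on $\event^\circ$
\[\big|\dot p_k(r)-\beta\,\x_j^\top\x_k\big|\le C(1+\|\W\|^2)\sup_{r'\in[r,t]}|p_k(r')|+O_\prec(td^{-1/2}).\]
As $p_k(t)=0$, Gronwall's lemma gives $\sup_r|p_k(r)|\prec td^{-1/2}$. Using this in the same
inequality,
\[p_k(s)=-\beta(t-s)\,\x_j^\top\x_k+O_\prec(t^2d^{-1/2}).\]
The term $\x_kp_k$ in (\ref{eq:pminus}) can now be absorbed in the error. The same statements hold
for $\bp'(r)=\V'(t,r)^\top\be_k$, with $j$ and $k$ exchanged.

The left side of (\ref{eq:UU}) is $\sum_{l\le d}p_l(s)p_l'(s)$. The terms $l=j$ and $l=k$ give the
right side. By (\ref{eq:pminus}), up to an error $O_\prec(t^2d^{-1/2})$, the sum of the other terms
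is a double integral over $[s,t]^2$ of expressions $(\x_j^\top\N\x_k)\,p_jp_k'$, with $\N$
measurable for $\cF^\circ$ and of bounded norm. This sum is therefore $O_\prec(t^2d^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We have $\E(\x_j^\top\x_k)^2=n/d^2$ and $\E(\x_j^\top\x_k)^4\le C/d^2$. As $\beta\ne0$, Lemma
\ref{lem:cov} lets us fix a small $t>0$ for which $\E\Sigma_{jk}^2\ge c/d$ and
$\E\Sigma_{jk}^4\le C/d^2$. Let $\bSigma=(\Sigma_{jk}\mathbf 1_{j\ne k})_{j,k\in S}$ and
$Z=\|\bSigma\|_F^2$. Then $\E Z\ge cJ^2/d$ and $\|Z\|_{L^2}\le CJ^2/d$. By the Paley--Zygmund
inequality, the event
\[\{Z\ge cJ^2/d,\ \|\X\|\le C_0\}\]
has probability at least $c$, after decreasing $c$. Fix data in this event.

Regard $\bphi=(\phi_j)_{j\in S}$ and $\Phi=\bphi^\top\bSigma\bphi$ as functions of two samples of
the paths in $S$. Under $\nu\otimes\nu$, the $\phi_j$ are independent, centered, and bounded by
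$1$. So $\Phi$ has mean $0$ and second moment at most $2Z$. Under $\mu_S\otimes\mu_S$, the mean of
$\Phi$ is $Z$. Since $\|\U\|\le C$, the Poincar\'e inequality applied to $\Phi$, and then to each
centered coordinate of $\bSigma\bphi$, gives
\[\langle\Phi^2\rangle-Z^2\le C\langle\|\bSigma\bphi\|^2\rangle\le CZ.\]
By (\ref{eq:hell}) and subadditivity,
\[Z^2\le2\,\sH^2(\mu_S\otimes\mu_S,\nu\otimes\nu)(Z^2+CZ)\le4\,\sH^2(\mu_S,\nu)(Z^2+CZ).\]
Hence $\sH^2(\mu_S,\nu)\ge Z/(4Z+4C)\ge c\min(1,J^2/d)$ on an event of probability at least $c$.
\end{proof}

\end{document}
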